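# The sets of spectral pollution for unbounded linear operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all sets of spectral pollution of projection methods that converge in generalized strong resolvent sense to a densely defined Hilbert space operator $T$. Bögli, Marletta and Tretter confined these sets to the essential numerical range $W_e(T)$. We replace $W_e(T)$ by an explicit set $\Sigma(T)$ and prove a converse: if one method converges at $\lambda_0$, then the pollution sets of the methods converging at $\lambda_0$ are exactly the relatively closed subsets of $\Sigma(T)$ that omit $\lambda_0$. Examples show that $\Sigma(T)$ may be empty while $W_e(T)=\mathbb C$, and that convergent methods need not exist.

## 1. Introduction

This paper is concerned with a subset $\Sigma(T)$ of the resolvent set of an unbounded operator $T$, defined by means of weak singular sequences. Our main result, Theorem 6.1, shows that $\Sigma(T)$ is the optimal enclosure for the spurious eigenvalues of convergent projection methods, and it identifies every set of spurious eigenvalues that can occur. In particular, an operator that has a convergent projection method also has one without any pollution.

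For bounded operators, the link between pollution and the essential numerical range is due to Pokrzywa [11] and Descloux [5], and we claim no novelty in that case. Unbounded selfadjoint operators were treated in [10, 3], and singular sequences attached to a given approximation were used in [3, 1]. The closest earlier work is that of Bögli, Marletta and Tretter [2]; see also the recent account in [4]. They proved that a convergent projection method pollutes only inside $W_e(T)$ and approximates all isolated spectral points outside it [2, Thm. 6.1]. They also showed that every point of $W_e(T)\setminus\sigma(T)$ is spurious for some projection method [2, Thm. 6.3].

These two results concern different classes of methods. Those in the second are shown to converge only under further assumptions, including $W(T)\ne\mathbb C$ or $\mathcal D(T)\subset\mathcal D(T^*)$ [2, Thm. 6.4]. We shall see that $W_e(T)$ is in general not minimal for convergent methods, even for a second order ordinary differential operator.

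Section 2 introduces a reduced essential numerical range $W_r(T)$. In Section 3 a Pontryagin space argument shows that $\Sigma(T)$ is obtained from $W_r(T)$ by adding at most two half-planes and removing the spectrum. Section 4 shows how to insert and move eigenvalues of compressions, and Section 5 how to remove them. Section 6 contains the main theorem, a description of limiting spectra of $m$-sectorial operators, and examples.

Throughout, $H$ is a separable infinite-dimensional Hilbert space, and $T$ has dense domain $\mathcal D$, numerical range $W(T)$ and non-empty resolvent set $\varrho(T)$. We put $t[x,y]=\langle Tx,y\rangle$, $t[x]=t[x,x]$, and write $h=\operatorname{Re}t$ for the Hermitian part. The set $W_e(T)$ consists of the limits of $t[x_n]$ over unit vectors $x_n\rightharpoonup0$. Requiring $(T-\lambda)x_n\to0$ instead defines the essential spectrum $\sigma_e(T)$.

A *projection method* is a sequence of finite-dimensional subspaces $H_n\subset\mathcal D$, not necessarily nested, whose orthogonal projections $P_n=P_{H_n}$ tend strongly to $I$. We write $T_n=T_{H_n}=P_nT|_{H_n}$. The *limiting spectrum* consists of the accumulation points of sequences $\lambda_n\in\sigma(T_n)$, and its intersection with $\varrho(T)$ is the *pollution set*. The method is *stable* on $K$ if $(T_n-z)^{-1}$ exists and is uniformly bounded for $z\in K$ and large $n$. It *converges at* $\lambda_0\in\varrho(T)$ if $(T_n-\lambda_0)^{-1}P_n\to(T-\lambda_0)^{-1}$ strongly, and it is *convergent* if this holds for some $\lambda_0$. In that case $J_n=(T_n-\lambda_0)^{-1}P_n(T-\lambda_0)$ satisfies
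$$J_nu\to u,\qquad T_nJ_nu\to Tu,\qquad u\in\mathcal D. \tag{1.1}$$
Hence a convergent method converges at exactly those points of $\varrho(T)$ at which it is stable. By a Neumann series these points form an open set, and the method is stable on its compact subsets.

## 2. The reduced essential numerical range

Let $\mathcal L$ be the set of all subspaces of finite algebraic codimension in $\mathcal D$. They need not be closed in any sense.

**Definition 2.1.** The *reduced essential numerical range* of $T$ is
$$W_r(T)=\bigcap_{L\in\mathcal L}\overline{W(T|_L)}.$$

This set is closed and convex. Allowing only $L=V^\perp\cap\mathcal D$ with $\dim V<\infty$ gives the set $W_{e1}(T)$ of [2]. Hefti and Tretter [7] study a further subset $W_{e5}(T)$ of $W_e(T)$; we do not examine whether it coincides with $W_r(T)$.

To keep track of directions at infinity, we use the closed convex cones
$$\mathcal C_L=\overline{\{(t[x],\|x\|^2):x\in L\}}\subset\mathbb C\times[0,\infty),\qquad \mathcal C=\bigcap_{L\in\mathcal L}\mathcal C_L .$$
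Clearly $\lambda\in W_r(T)$ if and only if $(\lambda,1)\in\mathcal C$, and $(\zeta,0)\in\mathcal C$ implies $W_r(T)+\zeta\subset W_r(T)$. Three elementary facts will be used repeatedly.

**(F1)** Let $(\zeta,r)\in\mathcal C$, and let $F\subset\mathcal D$ and $V\subset H$ be finite-dimensional. There is $y\in\mathcal D\cap V^\perp$, with $(t[y],\|y\|^2)$ arbitrarily close to $(\zeta,r)$, which is *decoupled* from $F$, that is, $\langle y,u\rangle=t[y,u]=t[u,y]=0$ for $u\in F$. Indeed, these are finitely many linear conditions on $y$.

**(F2)** If a continuous positively homogeneous function $\varphi$ is positive on $\mathcal C\setminus\{0\}$, then $\varphi(p)\ge c|p|$ on $\mathcal C_L$ for some $c>0$ and $L\in\mathcal L$. Indeed, the compact sets $\{p\in\mathcal C_L:|p|=1,\ \varphi(p)\le c\}$ are directed downwards and have empty intersection for small $c$.

**(F3)** For a Hermitian form $q$, let $\kappa(q)$ be the supremum of the dimensions of its negative definite subspaces. It is finite if $q\ge0$ on a subspace of finite codimension. Suppose that $U$ is negative definite of dimension $\kappa(q)<\infty$. Write $y=y_-+y_+$ with $y_-\in U$ and $q[y_+,U]=0$. Then $q[y_+]\ge0$, and
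$$|y|_U^2=q[y_+]-q[y_-]=q[y]-2q[y_-]$$
defines a Hilbert seminorm with $|q[y,y']|\le|y|_U|y'|_U$. In particular, $\liminf q[y_k]\ge0$ whenever $q[y_k,u]\to0$ for all $u\in U$.

**Lemma 2.2.** *Let $0\notin W_r(T)$. After multiplying $T$ by a unimodular constant, one of the following holds for some $c>0$ and $L\in\mathcal L$:*

(A) *$\mathcal C$ contains no line, and $h[x]\ge c(\|x\|^2+|t[x]|)$ on $L$;*

(B) *$i\mathbb R\times\{0\}\subset\mathcal C$, and $h[x]\ge c\|x\|^2$ on $L$.*

*In case* (B), *either $W_r(T)$ is a non-empty union of vertical lines, or it is empty and $c$ can be taken arbitrarily large.*

*Proof.* No non-zero $(\zeta,r)\in\mathcal C$ has $\zeta=0$. If $\mathcal C$ contains no line, convex combinations of its unit vectors are non-zero. Their first coordinates therefore form a compact convex set omitting $0$, which we rotate into $\operatorname{Re}\zeta>0$. Now (F2) gives (A).

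Otherwise we rotate so that $i\mathbb R\times\{0\}\subset\mathcal C$. Then $(h[x],\|x\|^2)\in\mathcal C_L\cap\mathbb R^2$ for $x\in L$. The cone $\mathcal C'=\mathcal C\cap\mathbb R^2$ contains no line, since otherwise each $\mathcal C_L$ would contain $\mathbb C\times\{0\}$ and hence $(0,1)$. So the first coordinate has constant sign on $\mathcal C'\setminus\{0\}$, which we may take to be positive. The argument of (F2), applied to the cones $\mathcal C_L\cap\mathbb R^2$, gives (B). If $W_r(T)=\emptyset$, then $r=0$ on $\mathcal C'$, and the argument applies to $\zeta-cr$ for every $c$. ∎

**Proposition 2.3.** i) *A point $\lambda$ lies in $W_r(T)$ if and only if, for every finite-dimensional $F\subset\mathcal D$, there are unit vectors $x_n\rightharpoonup0$ in $\mathcal D$ with $t[x_n]\to\lambda$ and $t[x_n,u]\to0$ for $u\in F$. Hence $\sigma_e(T)\subset W_r(T)\subset W_e(T)$, and $W_r(T)=W_e(T)$ if $\mathcal D\subset\mathcal D(T^*)$ or $T$ is sectorial.*

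ii) *If $W_r(T)$ is non-empty and bounded, then $T$ is bounded.*

*Proof.* i) Necessity follows from (F1). Conversely, suppose that the condition holds at $\lambda=0\notin W_r(T)$. By Lemma 2.2 we may assume that $q=h-c\|\cdot\|^2$ has $\kappa(q)<\infty$ for some $c>0$. Taking $F=U$ gives $q[x_n]\to-c$, contrary to (F3).

If $\mathcal D\subset\mathcal D(T^*)$, then $t[x_n,u]\to0$ is automatic. The same holds for sectorial $T$, because $(x_n)$ is then bounded, and hence weakly null, in the domain of the closure of $t$.

ii) Here $r>0$ on $\mathcal C\setminus\{0\}$. By (F2) and polarization, $|t[x,y]|\le M\|x\|\|y\|$ on some $L\in\mathcal L$. Thus $\|Tx\|\le M\|x\|$ on $\{x\in L:Tx\in\overline L\}\in\mathcal L$. For unbounded $T$ this contradicts the spectral theorem for $|T|$. ∎

## 3. Equivalent characterizations of $\Sigma(T)$

The next definition differs from that of $W_e(T)$ in two ways. The eigenvalue equation must hold weakly, and the weak limit need not vanish.

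**Definition 3.1.** A point $\lambda\in\varrho(T)$ belongs to $\Sigma(T)$ if there is $x\in H$, $\|x\|<1$, such that for every finite-dimensional $F\subset\mathcal D$ there are unit vectors $x_n\in\mathcal D$ with
$$x_n\rightharpoonup x,\qquad\langle(T-\lambda)x_n,x_n\rangle\to0,\qquad\langle(T-\lambda)x_n,u\rangle\to0\quad(u\in F).$$

If $W_r(T)$ contains a line, its complement consists of at most two open half-planes.

**Definition 3.2.** Consider such a half-plane, with inward unit normal $\vartheta\in\mathbb C$. It is *exceptional* if there are $x,g\in H$ and $u_k\in\mathcal D$ with
$$u_k\to x,\qquad t[u_k,u]\to\langle g,u\rangle\quad(u\in\mathcal D),\qquad \lim_k\operatorname{Re}\big(\overline\vartheta\,(t[u_k]-\langle g,x\rangle)\big)\in(0,\infty).$$
If $W_r(T)$ contains no line, there are no exceptional half-planes.

For any $\lambda\in\varrho(T)$ one can arrange that $g=\lambda x$. Indeed, with $p=(T-\lambda)^{-1}(g-\lambda x)$, replacing $(u_k,x,g)$ by $(u_k-p,x-p,g-Tp)$ does not change the last limit.

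**Theorem 3.3.** *A point $\lambda\in\varrho(T)$ belongs to $\Sigma(T)$ if and only if it lies in $W_r(T)$ or in an exceptional half-plane. In particular, $\Sigma(T)$ is the intersection of $\varrho(T)$ with a closed convex set.*

The main step is the following lemma. It allows the test vectors to vary with $n$, as they do in (1.1).

**Lemma 3.4.** *Let $\lambda\notin W_r(T)$ and $\|x\|<1$. Suppose that for every finite-dimensional $F\subset\mathcal D$ there are unit vectors $x_n\in\mathcal D$ and linear maps $J_n:F\to\mathcal D$ such that $x_n\rightharpoonup x$, $J_nu\to u$ and*
$$\langle(T-\lambda)(J_nu+\alpha x_n),J_nu+\alpha x_n\rangle\to\langle(T-\lambda)u,u+\alpha x\rangle \tag{3.1}$$
*for $u\in F$, $\alpha\in\mathbb C$. Then $\lambda$ lies in an exceptional half-plane.*

*Proof.* Let $\lambda=0$, rotate as in Lemma 2.2, and put $\delta=1-\|x\|^2>0$. Adjoin a formal vector $\xi$ to $\mathcal D$. For $y=u+\alpha\xi\in\widetilde{\mathcal D}=\mathcal D\oplus\mathbb C\xi$ set
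$$jy=u+\alpha x,\qquad \tilde h[y]=\operatorname{Re}\langle Tu,jy\rangle,\qquad e[y]=\|jy\|^2+\delta|\alpha|^2 .$$
These are the weak limit of $J_nu+\alpha x_n$ and the limits of $h$ and $\|\cdot\|^2$ along this sequence. Negative definiteness on a finite-dimensional space survives small perturbations. Hence, for $c,s\in\mathbb R$ and $v\in H$,
$$\kappa\big(\tilde h-ce+s|\langle j\,\cdot,v\rangle|^2\big)\ \text{ is the same on }\widetilde{\mathcal D}\text{ and on }\mathcal D. \tag{3.2}$$

*Step 1: completion.* The number $\kappa(\tilde h-ce)$ is monotone in $c$ and finite for small $c>0$. Choose $0<c<c'$ at which it has the same finite value $\kappa$. Put $q=\tilde h-ce$, and let $U\subset\mathcal D$ be $q$-negative definite of dimension $\kappa$.

We claim that $e\le M|\cdot|_U^2$ on $\widetilde{\mathcal D}$ for some $M$. Otherwise there are $y_k$ with $e[y_k]=1$ and $|y_k|_U\to0$. Then $q[u+\alpha y_k]\to q[u]$ uniformly on the unit sphere of $U\times\mathbb C$, while $e[u+\alpha y_k]^{1/2}\ge|\alpha|-\|u\|$. So for large $k$ the form $\tilde h-c'e=q-(c'-c)e$ is negative definite on a space of dimension $\kappa+1$, a contradiction.

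Thus $q,e,\tilde h,j$ extend continuously to the Hausdorff completion $\widetilde\Pi$ of $(\widetilde{\mathcal D},|\cdot|_U)$. Let $\Pi$ be the closure of $\mathcal D$. Since $U\subset\Pi$, we have a $q$-orthogonal decomposition $\widetilde\Pi=\Pi\oplus\Pi'$ with $q$ positive definite on $\Pi'$. Write $\xi=\pi+\eta$ accordingly.

*Step 2: $j\eta=0$.* Suppose that $v=j\eta\ne0$. Write $\langle j\,\cdot,v\rangle=q[\cdot,\phi]$ with $\phi=\phi_0+\phi_1\in\Pi\oplus\Pi'$. Then $\phi_1\ne0$, so there is $\tau\ne0$ with $q[\phi_0]<\tau<q[\phi]$. Counting negative squares in the identity
$$q[y+\beta\phi]+(\tau-q[\phi])|\beta|^2=q[y]-\tau^{-1}|q[y,\phi]|^2+\tau\big|\beta+\tau^{-1}q[y,\phi]\big|^2$$
on $\widetilde\Pi\times\mathbb C$ gives
$$\kappa\big(q-\tau^{-1}|\langle j\,\cdot,v\rangle|^2\big)=\kappa+\mathbf 1_{\{\tau<q[\phi]\}}-\mathbf 1_{\{\tau<0\}}\quad\text{on }\widetilde\Pi .$$
On $\Pi$ the same formula holds with $\phi_0$ in place of $\phi$. The two numbers differ, which by density contradicts (3.2).

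*Step 3: the sequence $(u_k)$.* We now have $j\pi=x$. Since $e[y,y']=\langle jy,jy'\rangle$ for $y'\in\Pi$, the vector $\eta$ is orthogonal to $\Pi$ for $e$, and hence for $\tilde h$. Using $e[\xi]=1$ and $\tilde h[\xi]=0$, we get
$$e[\eta]=\delta,\qquad\gamma:=\tilde h[\eta]\ge c\delta>0,\qquad\tilde h[\pi]=-\gamma .$$
Choose $u_k\in\mathcal D$ tending to $\pi$ in $\Pi$. Then $u_k\to x$ in $H$, $h[u_k]\to-\gamma$, and for $u\in\mathcal D$
$$t[u_k,u]=2h[u_k,u]-\langle u_k,Tu\rangle\to2\tilde h[\xi,u]-\langle x,Tu\rangle=0 .$$
This is the condition of Definition 3.2 with $g=0$ and $\vartheta=-1$.

*Step 4: the shape of $W_r(T)$.* For $c''>\gamma/\delta$ the form $\tilde h-c''e$ is negative at $\eta$, which is orthogonal to $\Pi$. So (3.2) forces $\kappa(h-c''\|\cdot\|^2)=\infty$. This excludes case (B) with $W_r(T)=\emptyset$.

Suppose that (A) holds. Pass to a subsequence with $|t[u_l,u_k]|\le1/l$ for $l>k$. Then $t[u_k,u_l]\to-2\gamma$ as $l>k\to\infty$. For $\alpha\in\mathbb C^3$ with zero sum, let
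$$d_k(\alpha)=\alpha_1u_k+\alpha_2u_{k+1}+\alpha_3u_{k+2}.$$
These vectors tend to $0$ in $\Pi$ and in $H$, so $h[d_k(\alpha)]\to0$. Also $t[d_k(\alpha),u]\to0$ for $u\in\mathcal D$. By (A), fact (F3) applies to $h\pm\varepsilon\operatorname{Im}t$ for small $\varepsilon>0$ and yields $\operatorname{Im}t[d_k(\alpha)]\to0$. However, for $\alpha=(1,i,-1-i)$,
$$t[d_k(\alpha)]-t[d_k(\overline\alpha)]\to-4i\gamma\operatorname{Im}\sum_{l<m}\alpha_l\overline{\alpha_m}=4i\gamma\ne0 .$$
So $W_r(T)$ is a non-empty union of vertical lines to the right of $0$. By Step 3 the half-plane containing $0$ is exceptional. ∎

*Proof of Theorem 3.3.* Necessity is Lemma 3.4 with $J_nu=u$. Proposition 2.3 gives $W_r(T)\cap\varrho(T)\subset\Sigma(T)$.

Now let $\lambda\in\varrho(T)$ lie in an exceptional half-plane. We may assume that $\lambda=0$ and that the half-plane is $\{\operatorname{Re}z<a\}$, where $a>0$ and $a+i\mathbb R\subset W_r(T)$. Take $u_k\to x$ as in Definition 3.2 with $g=0$, scaled so that $h[u_k]\to-a$. Given $F$, (F1) provides $y_k\rightharpoonup0$, decoupled from $F+\mathbb Cu_k$, with $\|y_k\|\to1$ and $t[y_k]=a-i\operatorname{Im}t[u_k]+o(1)$. The normalized vectors $u_k+y_k$ satisfy Definition 3.1, with weak limit $x/(1+\|x\|^2)^{1/2}$. ∎

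## 4. Perturbation results for compressions

In this section and the next we normalize $\lambda_0=0\in\varrho(T)$ and write $B=T^{-1}$. We first construct matrices and then realize them approximately as compressions of $T$.

**Definition 4.1.** Let $V\subset\mathcal D$ be finite-dimensional. An operator $M$ on $V\oplus\mathbb C^m$ is *$\delta$-attainable* if there are linear maps $\Phi_k:V\oplus\mathbb C^m\to\mathcal D$ with
$$\Phi_k^*\Phi_k\to I,\qquad\Phi_k^*T\Phi_k\to M,\qquad\limsup_k\|(\Phi_k-I)|_V\|\le\delta .$$
A *model sequence* is a sequence of $\delta_n$-attainable operators $M_n$ on $V_n\oplus\mathbb C^{m_n}$ such that $\delta_n\to0$, $\sup\|M_n^{-1}\|<\infty$, and
$$\|P_{V_n}g-g\|+\|M_n^{-1}P_{V_n}g-Bg\|\to0,\qquad g\in H .$$
A matrix is *admissible* if it is a compression of a normal matrix with spectrum in $W_r(T)$.

Clearly $T_V$ is $0$-attainable.

**Lemma 4.2.** *Let $M$ be $\delta$-attainable and $N$ admissible.*

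i) *$M\oplus N$ is $\delta$-attainable.*

ii) *If $M,N$ act in the same space and $0<\varepsilon<1$, then $(1-\varepsilon)M+\varepsilon N$ is $(\delta+2\sqrt\varepsilon)$-attainable.*

iii) *If $W_r(T)$ contains a vertical line and $X=X^*$, then $M+iX$ is $\delta$-attainable.*

*Proof.* Apply (F1) successively to the eigenvalues of a normal matrix of which $N$ is a compression. This gives maps $\Psi_k$ into $\mathcal D$, with range decoupled from that of $\Phi_k$, such that $\Psi_k^*\Psi_k\to I$ and $\Psi_k^*T\Psi_k\to N$. For i) use $(y,y')\mapsto\Phi_ky+\Psi_ky'$, and for ii) use $\sqrt{1-\varepsilon}\,\Phi_k+\sqrt\varepsilon\,\Psi_k$. In iii) we have $i\mathbb R\times\{0\}\subset\mathcal C$. The same construction then gives $\Psi_k$ with $\|\Psi_k\|\to0$ and $\Psi_k^*T\Psi_k\to iX$, and we use $\Phi_k+\Psi_k$. ∎

**Lemma 4.3.** *For every model sequence there is a projection method that converges at $0$ and has the same limiting spectrum.*

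*Proof.* Replacing $\Phi_k$ by $\Phi_k(\Phi_k^*\Phi_k)^{-1/2}$, we may use isometries. For each $n$ choose one, $\Phi$, with $\|(\Phi-I)|_{V_n}\|\le\delta_n+1/n$, such that the inverses of $\Phi^*T\Phi$ and $M_n$ are within $1/n$, and so are their spectra in Hausdorff distance. Let $H_n=\operatorname{ran}\Phi$. Then $P_n\to I$ strongly and $\|\Phi^*g-P_{V_n}g\|\to0$. Hence $T_n^{-1}P_ng=\Phi(\Phi^*T\Phi)^{-1}\Phi^*g\to Bg$. ∎

We can now insert a single eigenvalue, with a resolvent bound that does not depend on it.

**Proposition 4.4.** *For $C_0,r>0$ there is $C_1=C_1(T,C_0,r)$ with the following property. Let $(H_n)$ converge at $0$ with $\|T_n^{-1}\|\le C_0$ and be stable on a compact set $K\subset\varrho(T)$. Let $\lambda\in\Sigma(T)$, $|\lambda|\ge r$. Then there is a model sequence of $0$-attainable $M_n$ such that, for large $n$,*
$$\lambda\in\sigma(M_n),\qquad\sigma(M_n)\cap K\subset\{\lambda\},\qquad\|M_n^{-1}\|\le C_1 .$$

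*Proof.* For $\lambda\in W_r(T)$ take $M_n=T_n\oplus\lambda$. Otherwise, after a rotation, $\lambda$ lies in the exceptional half-plane $\{\operatorname{Re}z<a\}$, $a\in\mathbb R$. Fix $u_k\to x$ with $t[u_k,u]\to0$ for $u\in\mathcal D$ and $h[u_k]\to-1$. Fix also $c<a$. Lemma 2.2 for $T-c$ shows that $q=h-c\|\cdot\|^2$ has $\kappa(q)<\infty$; no rotation occurs there, since $a+i\mathbb R\subset W_r(T)$. Fix $U$ as in (F3). These data depend only on $T$ and the half-plane.

Put $N_n=T_n^{-1}P_n$, so that $J_n=N_nT$. Let $\mathcal D_0\subset\mathcal D$ be a countable set that contains a basis of $U$ and has $T\mathcal D_0$ dense in $H$. If $k(n)\to\infty$ slowly enough, (1.1) shows that $v_n=J_nu_{k(n)}$ satisfies
$$v_n\to x,\qquad h[v_n]\to-1,\qquad t[v_n,J_nu]\to0\quad(u\in\mathcal D_0).$$
Consider the functionals
$$\ell_n(g)=\langle N_ng,T_nv_n\rangle=2h[N_ng,v_n]-\langle g,v_n\rangle .$$
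The Gram matrix of $q$ on $J_nU$ tends to that on $U$, so (F3) applies to $J_nU$ for large $n$. Let $y=v_n$, or $y=N_ng$ with $\|g\|\le1$, and let $u$ run through the basis of $U$. For large $n$, the numbers $\|y\|$, $h[y]$, $t[y,J_nu]$ and $t[J_nu,y]$ are bounded in terms of $C_0$ and the fixed data. Hence so is $|y|_{J_nU}$, and therefore $\limsup\|\ell_n\|\le C(T,C_0)$. Since $\ell_n\to0$ on $T\mathcal D_0$, it follows that $\ell_n\to0$ pointwise on $H$.

Now let
$$p=\lambda(T-\lambda)^{-1}x,\qquad w_n=v_n+J_np,\qquad b_n=(T_n-\lambda)w_n .$$
By (1.1), $b_n-T_nv_n\to0$. So $\ell_n'(g)=\langle N_ng,b_n\rangle$ satisfies $\|\ell_n'-\ell_n\|\to0$. Moreover $N_nb_n\to x$ and $\operatorname{Re}\langle w_n,b_n\rangle\to-1$. Choose $\beta_n>0$ so that $\mu_n=\lambda-\beta_n^2\langle w_n,b_n\rangle$ has real part $a$. Then $\beta_n^2\to a-\operatorname{Re}\lambda$. The operator
$$M_n=\begin{pmatrix}T_n&-\beta_nb_n\\ \beta_n\langle\cdot,b_n\rangle&\mu_n\end{pmatrix}\quad\text{on }H_n\oplus\mathbb C$$
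is a skew-Hermitian perturbation of $T_n\oplus a$, so it is $0$-attainable by Lemma 4.2. It has the eigenvector $(\beta_nw_n,1)$ with eigenvalue $\lambda$.

For $z\in K\cup\{0\}$, the Schur complement of $T_n-z$ in $M_n-z$ is
$$f_n(z)=\mu_n-z+\beta_n^2\langle(T_n-z)^{-1}b_n,b_n\rangle=(\lambda-z)\Big(1-\beta_n^2\,\ell_n'\big(w_n+z(T_n-z)^{-1}w_n\big)\Big).$$
By stability, the argument of $\ell_n'$ converges in norm, uniformly in $z$. So the last factor tends uniformly to $1$. This proves $\sigma(M_n)\cap K\subset\{\lambda\}$ and $f_n(0)\to\lambda$. Finally,
$$M_n^{-1}(g,\gamma)=(N_ng,0)+\frac{\gamma-\beta_n\ell_n'(g)}{f_n(0)}\,(\beta_nN_nb_n,1).$$
Thus $(M_n)$ is a model sequence. The uniform bound follows because $(1+a-\operatorname{Re}\lambda)/|\lambda|$ is bounded for $|\lambda|\ge r$. ∎

Next we move eigenvalues. For bounded operators, prescribing limiting spectra inside $W_e(T)$ goes back to Pokrzywa [11]. The use of long Jordan blocks in the following lemma is familiar from operator approximation theory, see [8].

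**Lemma 4.5.** *Let $G\subset W_r(T)\cap\{|z|>r'\}$ be open and connected, where $r'>0$. For $\lambda,\mu\in G$ and $\varepsilon>0$ there are an admissible $N$ and a matrix $Y$ with*
$$\|N^{-1}\|\le2/r',\qquad\sigma(Y)=\{\mu\},\qquad\|Y-(N\oplus\lambda)\|\le\varepsilon .$$

*Proof.* Choose a simply connected bounded subdomain of $G$ containing $\lambda$ and $\mu$. Dilating a Riemann map and truncating its Taylor series gives a polynomial $\varphi$ that maps the closed unit disc into $G$, with $\varphi(0)=\mu$ and, by Hurwitz's theorem, $\varphi(a)=\lambda$ for some $|a|<1$.

Let $Z$ be the nilpotent forward shift on $\mathbb C^m$ and $A=\varphi(Z)$. Then $\sigma(A)=\{\mu\}$. By von Neumann's inequality, $\|A\|$ is bounded independently of $m$ and $\|A^{-1}\|\le1/r'$. The matrix $A$ is admissible, being a corner of $\varphi$ applied to a cyclic shift of order $m+\deg\varphi$.

The unit vector $f$ proportional to $(\overline a^{\,k})_{k=0}^{m-1}$ satisfies $\|(A-\lambda)^*f\|\le\varepsilon_m$, where $0<\varepsilon_m\to0$. Hence in $f^\perp\oplus\mathbb Cf$,
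$$A=\begin{pmatrix}N&O(1)\\O(\varepsilon_m)&\lambda+O(\varepsilon_m)\end{pmatrix},\qquad\|Ny\|\ge(r'-\varepsilon_m)\|y\| .$$
Take $Y=DAD^{-1}$ with $D=\operatorname{diag}(I,\varepsilon_m^{-1/2})$ and $m$ large. ∎

**Theorem 4.6.** *Suppose that $\operatorname{int}W_r(T)\neq\emptyset$ and that some method converges at $0$ with limiting spectrum $\Lambda$. Let $S\subset W_r(T)$ be closed with $0\notin S$, and non-empty if $T$ is bounded. Then some method converges at $0$ with limiting spectrum $\overline{\Lambda\setminus W_r(T)}\cup S$.*

*Proof.* Write $W=W_r(T)$ and $\Lambda'=\overline{\Lambda\setminus W}$. Fix a closed disc in $W$ with centre $z_*$ and radius $d>0$, and put $\psi_\varepsilon(z)=(1-\varepsilon)z+\varepsilon z_*$. Every contraction matrix $X$ is a compression of a unitary matrix, so $z_*+dX$ is admissible. Lemma 4.2 ii) therefore gives
$$M\ \delta\text{-attainable},\ \ \|M'-M\|\le\varepsilon d\quad\Longrightarrow\quad\psi_\varepsilon(M')\ (\delta+2\sqrt\varepsilon)\text{-attainable}. \tag{4.1}$$

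Let $r>0$ be smaller than $\operatorname{dist}(0,S)$ and $1/\limsup\|T_n^{-1}\|$. For small $r'>0$, the set $\operatorname{int}W\cap\{|z|\ge r\}$ lies in one component $G$ of $\operatorname{int}W\cap\{|z|>r'\}$. This is clear if $0\in\operatorname{int}W$. Otherwise join each of its points $z$ to $z_*$ and note that $|\psi_s(z)|\ge\max\{sd,(1-s)r-s|z_*|\}$ for $0\le s\le1$. Choose $\mu_n\in G$ converging to a point of $S$. If $S=\emptyset$, choose $|\mu_n|\to\infty$ instead, which Proposition 2.3 ii) allows.

Let $(K_j)$ be a compact exhaustion of $\mathbb C\setminus\Lambda'$. Since $\Lambda\cap K_j\subset W$ and $\psi_{1/j}(W)\subset\operatorname{int}W$, we have
$$\psi_{1/j}(\sigma(T_n)\cap K_j)\subset\operatorname{int}W$$
for large $n$. Let $j(n)\to\infty$ so slowly that this holds with $j=j(n)$. Put $\varepsilon_n=1/j(n)$ and $A_n=\psi_{\varepsilon_n}(T_n)$. Then the sets $\sigma(A_n)\setminus\operatorname{int}W$ accumulate exactly on $\Lambda'$, and for large $n$ all other eigenvalues of $A_n$ lie in $G$.

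Put $A_n$ in triangular form with respect to an orthonormal basis. For each diagonal entry $\lambda_i\in\operatorname{int}W$, take $N_i,Y_i$ from Lemma 4.5 with $\mu=\mu_n$ and tolerance $\varepsilon_nd$. After reordering, $A_n\oplus\bigoplus_iN_i$ is block triangular with diagonal blocks $N_i\oplus\lambda_i$ in these positions. Replace these blocks by $Y_i$ and call the result $A_n'$.

Let $(s_i)$ be dense in $S$, and put
$$M_n=\psi_{\varepsilon_n}(A_n')\oplus\operatorname{diag}(s_1,\dots,s_n),$$
omitting the last summand if $S=\emptyset$. By (4.1) and Lemma 4.2 i), $M_n$ is $4\sqrt{\varepsilon_n}$-attainable. Up to $o(1)$ in norm, $M_n^{-1}$ is the direct sum of $T_n^{-1}$ and a uniformly bounded matrix. So $(M_n)$ is a model sequence with limiting spectrum $\Lambda'\cup S$, and Lemma 4.3 applies. ∎

## 5. The limiting resolvent and removal of spurious eigenvalues

Theorem 4.6 does not control the open set
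$$\Omega=\begin{cases}\varrho(T)\setminus W_r(T),&\operatorname{int}W_r(T)\neq\emptyset,\\ \varrho(T),&\text{otherwise.}\end{cases}$$
There we remove eigenvalues by passing to smaller subspaces.

**Theorem 5.1.** *Let $(V_n)$ converge at $0$ with $\sup\|T_{V_n}^{-1}\|<C_0$. For every compact $K\subset\Omega$ there is a method that converges at $0$, satisfies $\|T_n^{-1}\|\le C_0$, and is stable on $K$.*

We use the standard translation of stability into invertibility in an algebra of matrix sequences, compare [6]. Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $\mathcal H$ be the ultraproduct of the spaces $V_n$, that is, the Hilbert space of bounded sequences modulo those tending to $0$ along $\omega$. It contains $H$ via $g\mapsto(P_{V_n}g)_\omega$.

Bounded sequences of operators on $V_n$ induce a $C^*$-algebra $\mathcal A$ on $\mathcal H$. It contains all compact operators, and its orthogonal projections are induced by sequences of orthogonal projections. Every $X\in\mathcal A$ is a unitary times $|X|$. Hence $X$ is invertible if it is bounded below, and Fredholm of index $0$ if it is bounded below on a closed subspace of finite codimension.

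A *limiting resolvent* is an operator $N=(N_n)_\omega$, with $N_n=T_{H_n}^{-1}P_{H_n}$ for some subspaces $H_n\subset V_n$, such that
$$\|N\|<C_0,\qquad N|_H=B .$$
The choice $H_n=V_n$ gives one. Since $B$ has dense range, we always have $P_{H_n}g\to g$ along $\omega$ for $g\in H$. We call $\lambda$ *regular* for $N$ if $I-\lambda N$ is invertible. Equivalently, $(T_{H_n}-\lambda)^{-1}$ is bounded along $\omega$.

**Lemma 5.2.** *Let $N$ be a limiting resolvent, $K$ a compact set of regular points, and $\nu\ne0$. Let $P\in\mathcal A$ be an orthogonal projection with $P|_H=0$. If $\varepsilon=\|P(N-\nu)\|$ is small enough, depending only on $N,K,\nu$, then*
$$N'=N-NP(PNP)^{-1}PN \tag{5.1}$$
*is a limiting resolvent for which $K$ is regular. The inverse is taken on $\operatorname{ran}P$.*

*Proof.* The inverse exists for $\varepsilon<|\nu|$. Write $P=(P_{Z_n})_\omega$. For $g\in V_n$ choose $z\in Z_n$ so that $y=N_n(g-z)\perp Z_n$. Then $y$ lies in $H_n'=H_n\cap Z_n^\perp$, and $t[y,y']=\langle g,y'\rangle$ for $y'\in H_n'$. So (5.1) is induced by the subspaces $H_n'$. Since $PB=0$, we have $N'|_H=B$.

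With $Q=I-P$ we have $N'=NQ+O(\varepsilon)=QNQ+O(\varepsilon)$. Hence $\|N'\|<C_0$ for small $\varepsilon$. The operator $I-\lambda QNQ$ is the identity on $\operatorname{ran}P$, and on $\operatorname{ran}Q$ it is within $O(\varepsilon)$ of $I-\lambda N$. So it is bounded below uniformly for $\lambda\in K$ and small $\varepsilon$, and so is $I-\lambda N'$. ∎

**Lemma 5.3.** *If a compact set $K$ is regular for some limiting resolvent and $\lambda\in\Omega$, then $K\cup\{\lambda\}$ is regular for some limiting resolvent.*

*Proof.* We may assume that $\lambda\ne0$, and put $\nu=1/\lambda$. Let $K$ be regular for $N$.

*Step 1: we make $N-\nu$ Fredholm.* If $\lambda\notin W_r(T)$, then $|\langle(T-\lambda)y,y\rangle|\ge c\|y\|^2$ on some $L\in\mathcal L$. For $N_ng\in L$ this gives $c\|N_ng\|\le\|(I-\lambda N_n)g\|$, and hence
$$\|g\|\le(1+|\lambda|/c)\,\|(I-\lambda N_n)g\| .$$
These $g$ form subspaces of bounded codimension, so $N-\nu$ is already Fredholm.

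If $\lambda\in W_r(T)$, then $W_r(T)$ has empty interior. After a rotation it lies in a line $\operatorname{Im}z=s$, so $\operatorname{Im}\zeta=sr$ on $\mathcal C$. By (F2), for each $\varepsilon>0$,
$$\big|\operatorname{Im}t[y]-s\|y\|^2\big|\le\varepsilon\,(|t[y]|+\|y\|^2)$$
on some $L\in\mathcal L$. Since $t[N_ng]=\langle g,N_ng\rangle$, it follows that $\operatorname{Im}N+sN^*N$ is compact. Therefore $N=A+R$, where $R$ is compact and $A$ is induced by normal matrices $A_n$. For $s=0$ take $A_n=\operatorname{Re}N_n$. For $s\ne0$, the operator $X=I-2isN$ has $X^*X-I$ compact, and we take $A_n=(I-U_n)/(2is)$ with $U_n$ a unitary polar factor of $I-2isN_n$.

For small $\varepsilon>0$, let $E\in\mathcal A$ be induced by the spectral projections of $A_n$ for $\{|z-\nu|\le\varepsilon\}$. The operator $Y=E|_H$ satisfies $Y(B-\nu)=(A-\nu)EY+ER|_H$. Its essential norm therefore obeys
$$\|Y\|_e\le\varepsilon\|(B-\nu)^{-1}\|\,\|Y\|_e .$$
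So $Y$, and hence $P_HE$, is compact. Choose a closed subspace $Z$ of finite codimension in $\operatorname{ran}E$ on which $\|P_Hz\|+\|R^*z\|\le\varepsilon\|z\|$.

The operator $(I-P_H)P_Z$ has closed range and differs from $E$ by a compact operator. By continuous functional calculus, its range projection $P$ lies in $\mathcal A$ and $P-E$ is compact. Moreover, $P|_H=0$ and $\|(N-\nu)^*P\|=O(\varepsilon)$. Thus Lemma 5.2 applies. Modulo compact operators, (5.1) equals $A(I-E)$. Since $A(I-E)-\nu$ is bounded below by $\min\{\varepsilon,|\nu|\}$, the operator $N'-\nu$ is Fredholm.

*Step 2: we make $N-\nu$ invertible.* We may now assume that $N-\nu$ is Fredholm, so that $X_0=\ker(N-\nu)$ and $Z_0=\ker(N-\nu)^*$ have the same finite dimension. Since $B-\nu$ is bijective on $H$, we have $X_0\cap H=\{0\}$ and $Z_0\perp H$. Take bases $(x_i)$ of $X_0$ and $(z_i)$ of $Z_0$, and let
$$Z=\operatorname{span}\{z_i+\tau(I-P_H)x_i\}\subset H^\perp .$$
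The polynomial $\det\big(\langle z_i+\tau(I-P_H)x_i,x_k\rangle\big)$ in $\tau$ has a non-zero Gram determinant as its leading coefficient. So for small $\tau>0$ we have $X_0\cap Z^\perp=\{0\}$, and also $Z\cap Z_0^\perp=\{0\}$. As $\|P_Z(N-\nu)\|\to0$ for $\tau\to0$, Lemma 5.2 applies with $P=P_Z$.

Suppose that $N'y=\nu y$. Then $y\perp Z$ and $\nu y=N(y-z)$ for some $z\in Z$. Thus $\nu z=(N-\nu)(y-z)\perp Z_0$. So $z=0$ and $y\in X_0\cap Z^\perp=\{0\}$. Being injective and Fredholm of index $0$, the operator $N'-\nu$ is invertible. ∎

*Proof of Theorem 5.1.* Cover $K$ by finitely many closed discs in $\Omega$. We make them regular one at a time, keeping the earlier ones regular.

Given such a disc, let $\Gamma$ bound a slightly larger closed disc in $\Omega$. It meets $W_r(T)$ in at most two points. By Lemma 5.3 we can make these points, and one further point of $\Gamma$, regular. Together with the first part of Step 1, this shows that $I-\lambda N$ is Fredholm on an annulus around $\Gamma$. By the analytic Fredholm theorem, a small change of radius makes all of $\Gamma$ regular.

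Let $H_n'$ be the spectral subspace of $T_{H_n}$ for the exterior of $\Gamma$. The complementary Riesz projections induce
$$-\frac1{2\pi i}\oint_\Gamma N(I-\lambda N)^{-1}\,d\lambda .$$
This operator vanishes on $H$, where the integrand equals $(T-\lambda)^{-1}$. Hence $Q=(P_{H_n'})_\omega$ is the identity on $H$. Since $H_n'$ is invariant under $T_{H_n}$, these subspaces induce the limiting resolvent $NQ$, and regular points stay regular. By the maximum principle for $(T_{H_n'}-\lambda)^{-1}$, the interior of $\Gamma$ is now regular as well.

So $K$ is regular for some limiting resolvent. Since $H$ is separable, a subsequence of the corresponding subspaces has the required properties. ∎

## 6. Application: the pollution sets of projection methods

We now combine the preceding sections. Part i) of the next theorem sharpens [2, Thm. 6.1 ii), iii)], and part ii) is a complete converse.

**Theorem 6.1.** *Let $T$ be densely defined with $\varrho(T)\ne\emptyset$.*

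i) *Every convergent projection method is stable on compact subsets of $\varrho(T)\setminus\Sigma(T)$. Its pollution set lies in $\Sigma(T)$, and it approximates every isolated point of $\sigma(T)$ outside $\overline{\Sigma(T)}$.*

ii) *Suppose that some projection method converges at $\lambda_0$. A set $S$ is the pollution set of a method converging at $\lambda_0$ if and only if $S$ is a relatively closed subset of $\Sigma(T)$ and $\lambda_0\notin S$.*

*Proof.* i) Suppose that the method is not stable at $\lambda\in\varrho(T)$. Along a subsequence there are unit vectors $x_n\in H_n$ with $(T_n-\lambda)x_n\to0$ and $x_n\rightharpoonup x$. If $\|x\|=1$, then $x_n\to x$, and convergence at $\lambda_0$ gives $x=(\lambda-\lambda_0)(T-\lambda_0)^{-1}x$. This means $Tx=\lambda x$, which is impossible. So $\|x\|<1$, and (1.1) yields (3.1). By Lemma 3.4 and Theorem 3.3, $\lambda\in\Sigma(T)$.

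Small circles around an isolated spectral point outside $\overline{\Sigma(T)}$ lie in $\varrho(T)\setminus\Sigma(T)$. The corresponding Riesz projections of $T_n$ therefore converge strongly to the non-zero one of $T$. So these circles enclose eigenvalues of $T_n$ for large $n$.

ii) Necessity follows from i), since limiting spectra are closed and the method is stable near $\lambda_0$.

For sufficiency let $\lambda_0=0$. By Theorem 3.3, $S$ is closed in $\varrho(T)$, so it omits a disc $\{|z|<r\}$. Let $(\lambda_j)$ run through a countable dense subset of $S$, taking each value infinitely often. Let $(K_j)$ be a compact exhaustion of $\Omega$, and let $(g_i)$ be dense in $H$.

For each $j$, apply Theorem 5.1 to $K_j$ and then Proposition 4.4 to $\lambda_j$; omit the second step if $S=\emptyset$. From the resulting model sequence select a member that satisfies the conclusions of these results and whose errors in Definition 4.1 on $g_1,\dots,g_j$ are below $1/j$. The bound on the inverses does not depend on $j$, so the selected matrices form a model sequence. By Lemma 4.3, some method converges at $0$ and has a limiting spectrum $\Lambda$ with
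$$S\subset\Lambda,\qquad\Lambda\cap\Omega\subset S .$$

If $\operatorname{int}W_r(T)=\emptyset$, we are done. Otherwise apply Theorem 4.6 with the closed set $S'=(S\cup\sigma(T))\cap W_r(T)$. For bounded $T$ it contains $\sigma_e(T)\ne\emptyset$. Since $\Lambda\setminus W_r(T)$ lies in the closed set $S\cup\sigma(T)$, the new limiting spectrum $\overline{\Lambda\setminus W_r(T)}\cup S'$ meets $\varrho(T)$ exactly in $S$. ∎

**Remark 6.2.** Suppose that $T$ has a convergent method.

i) The points at which that method converges form an open set, so $\lambda_0$ can be moved. Hence $\Sigma(T)$ is exactly the union of the pollution sets of all convergent methods. In particular, $\Sigma(T)\subset W_e(T)$ by [2, Thm. 6.1].

ii) The choice $S=\emptyset$ gives a convergent method without pollution.

A method converging at $\lambda_0$ exists whenever $\lambda_0\in\varrho(T)\setminus\overline{W(T)}$. Indeed, let $(g_i)$ be dense in $H$. The method $H_n=(T-\lambda_0)^{-1}\operatorname{span}\{g_1,\dots,g_n\}$ is stable at $\lambda_0$, and its resolvent there is exact on $g_1,\dots,g_n$. For $m$-sectorial operators we can also describe the failure of spectral inclusion.

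**Corollary 6.3.** *Let $T$ be unbounded and $m$-sectorial. The pollution sets of its convergent methods are exactly the relatively closed subsets of $W_e(T)\setminus\sigma(T)$. If $\operatorname{int}W_e(T)\neq\emptyset$, their limiting spectra are exactly the closed sets $\Lambda$ with*
$$\sigma(T)\setminus W_e(T)\subset\Lambda\subset\sigma(T)\cup W_e(T).$$

*Proof.* Here $W_r(T)=W_e(T)$ contains no line, so $\Sigma(T)=W_e(T)\setminus\sigma(T)$. The first claim is Theorem 6.1 with $\lambda_0\notin\overline{W(T)}$.

The set $\mathbb C\setminus W_e(T)$ is connected, meets $\varrho(T)$ and avoids $\sigma_e(T)$. Hence its spectral points are isolated [9, Sect. IV.5.6]. By Theorem 6.1 i), the limiting spectrum of every convergent method agrees there with $\sigma(T)$. The converse is Theorem 4.6 with $S=\Lambda\cap W_e(T)$. ∎

The first example shows that the gain over $W_e(T)$ can be as large as possible.

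**Example 6.4.** Let $Tf=-f''$ in $L^2(0,1)$ with
$$\mathcal D=\{f\in H^2(0,1):f(1)=2f(0),\ f'(1)=2f'(0)\}.$$
Then $T=-A^2$, where $A$ is the derivative with $f(1)=2f(0)$, and $A$ is similar to the periodic derivative plus $\log2$. So $T$ has compact resolvent and the Riesz basis of eigenfunctions $2^xe^{2\pi ikx}$, $k\in\mathbb Z$. Their spans for $|k|\le n$ give a convergent method. We have
$$t[f]=\|f'\|^2-3f'(0)\overline{f(0)} .$$
The value $f'(0)$ can be changed arbitrarily by $H^1$-small perturbations within $\mathcal D$, so $W(T)=\mathbb C$. By [2, Cor. 2.5 iv)] this implies $W_e(T)=\mathbb C$, so [2, Thm. 6.1] excludes nothing.

On the other hand, $t[f]\ge\pi^2m^2\|f\|^2$ if $f(0)=0$ and $f\perp\sin(\pi kx)$ for $1\le k<m$. Thus $W_r(T)=\Sigma(T)=\emptyset$, and *every* convergent method has limiting spectrum exactly $\sigma(T)$. In particular, none of the polluting methods provided by [2, Thm. 6.3] converges.

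The next example shows that exceptional half-planes do occur.

**Example 6.5.** Let $Tf=f'$ in $L^2(0,1)$ with $\mathcal D=\{f\in H^1(0,1):f(0)=0\}$. Then $\sigma(T)=\emptyset$ and $h[f]=|f(1)|^2/2$, so $W_r(T)\subset i\mathbb R$. Equality follows by testing with $e^{\pm iNx}\varphi$ for large $N$, where $\varphi$ ranges over a subspace of $C_0^\infty(0,1)$ of dimension greater than $\operatorname{codim}L$. The functions $u_k(x)=\min\{kx,1\}$ satisfy Definition 3.2 with $g=0$ and $\vartheta=1$. Since $\Sigma(T)\subset\overline{W(T)}$, we obtain $\Sigma(T)=\{\operatorname{Re}z\ge0\}$.

Finally, the existence assumption in Theorem 6.1 ii) cannot be dropped. We leave open a general criterion for it.

**Example 6.6.** In $\ell^2(\mathbb N_0)\oplus L^2(0,1)$ let
$$\widehat T\big((a_0,a_1,\dots),f\big)=\big((a_1,a_2,\dots),-f''\big),\qquad f\in H^2(0,1)\cap H^1_0(0,1),$$
and let $T$ be its restriction by the condition $a_0=f'(0)$. Then $T$ is densely defined and sectorial, and $0\in\varrho(T)$. Also $0\in\Sigma(T)$, because $t$ vanishes on the infinite-dimensional space of vectors $(a,0)$ with $a$ supported on $\{2,4,\dots\}$.

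Suppose that some method converges at some $\lambda_0$. For $g\in H$, the vectors $w_n=(T_n^*-\overline{\lambda_0})^{-1}P_ng$ converge weakly to $(T^*-\overline{\lambda_0})^{-1}g$, and $t[w_n]=\langle w_n,g\rangle+\lambda_0\|w_n\|^2$ is bounded. Hence $\mathcal D(T^*)$ lies in the domain of the closure $\tilde t$ of $t$.

Since $T+3$ is a closed proper restriction of the invertible operator $\widehat T+3$, there is $w\ne0$ in $\ker(T^*+3)$. Then $\tilde t[u,w]+3\langle u,w\rangle=0$ for all $u\in\mathcal D$, and by density also for $u=w$. This contradicts $\operatorname{Re}\tilde t\ge-\|\cdot\|^2$. So $T$ has no convergent projection method.
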